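\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{How far apart are two vertices of a random graph with a fixed degree sequence?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G(\cD)$ be a uniformly random simple graph with degree sequence $\cD=(d_1,\dots,d_n)$. Joos, Perarnau, Rautenbach and Reed characterized the sequences for which $G(\cD)$ has a giant component. For all of these sequences we determine the distance between two vertices. There is an explicit function $t$, obtained by iterating a generating function, such that two vertices $u,v$ of the same component are at distance $t(d_u)+t(d_v)$, up to an additive error which is bounded in probability. If almost all edges lie on long paths of vertices of degree 2, the error is multiplied by the mean length of these paths, and this is unavoidable. We assume nothing about the moments, the tail or the maximum of the degrees.
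\end{abstract}

\section{Introduction}

Large networks tend to share two features: many of their nodes lie in a single component, and that component is a ``small world'', in which most nodes are joined by short paths. To see whether such a feature is explained by the degrees alone, one studies the graph $G(\cD)$ drawn uniformly from all simple graphs on $\{1,\dots,n\}$ in which each vertex $v$ has a prescribed degree $d_v\ge1$. Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} settled the existence of a giant component for essentially every $\cD$. This paper does the same for the distances within it.

Distances are sensitive to the vertices of large degree. For power-law degrees, the typical distance can be of order $\log n$, of order $\log\log n$, or bounded, depending on the exponent~\cite{HHM,HHZ,EHHZ}. These cases were treated by separate arguments, each under its own regularity hypotheses. Moreover, they were treated in the configuration model, a random multigraph which is simple with probability bounded away from $0$ only if $\sum d_v^2=O(\sum d_v)$~\cite{Janson}. The results therefore do not transfer directly to $G(\cD)$ when hubs dominate, which is the case of most interest for real networks. Extending them to arbitrary degree sequences is one of the problems proposed in~\cite{JPRR}.

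We give a single formula which is valid for every degree sequence with a giant component, whether it is sparse or dense, and whose error term has the best possible order.

\subsection{The Branching Process Approach}

Write $\ell=\sum_v d_v$. If we follow an edge of $G(\cD)$, we expect to arrive at the vertex $v$ with probability about $d_v/\ell$, and to find $d_v-1$ further edges there. So neighbourhoods should grow like a branching process with mean
$$\nu=\frac1\ell\sum_v d_v(d_v-1).$$
Two neighbourhoods meet when each has about $\sqrt\ell$ edges, which suggests that the typical distance is $\log\ell/\log\nu$~\cite{NSW}.

For general sequences this can be very wrong. Let one vertex have degree about $n^{0.9}$ and all others degree 3. Then $\nu$ has order $n^{0.8}$, so the prediction is bounded. However, a typical vertex needs about $0.1\log_2n$ steps to reach the hub, and the typical distance is about $0.2\log_2n$. The mean $\nu$ is dominated by a vertex which small neighbourhoods do not see.

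\subsection{Our Refinement}

Instead of the mean we use the whole generating function. For $0\le x\le1$, let
$$g(x)=\frac1\ell\sum_v d_v\left(1-(1-x)^{d_v-1}\right),$$
and let $g^k$ be its $k$-th iterate. If every individual of the branching process is marked with probability $x$, then $g^k(x)$ is the probability that generation $k$ contains a marked individual. This suggests the following invariants of $\cD$:
\begin{itemize}
\item[-] $M$, the sum of the degrees which differ from $2$;
\item[-] $\rho$, the largest fixed point of $g$ in $[0,1]$;
\item[-] $t(d)=\min\{k\ge0:\ d\cdot g^k(M^{-1/2})\ge\rho/2\}$, and $T=2t(1)$.
\end{itemize}
Informally, $t(d)$ is the time that $d$ individuals need to produce $\sqrt M$ descendants.

We also need the parameter of~\cite{JPRR}. Label the vertices so that $d_1\le\dots\le d_n$. Let $j_\cD$ be the least $j$ with $\sum_{i\le j}d_i(d_i-2)>0$, or $n$ if there is none, and put $R=\sum_{i\ge j_\cD}d_i$. The main result of~\cite{JPRR} is that, as $M\to\infty$, the following holds with probability $1-o(1)$. If $R\ge\epsilon M$, then $G(\cD)$ has a component of order at least $\gamma n$, where $\gamma=\gamma(\epsilon)>0$. If $R=o(M)$, then it has no component of linear order.

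Call $\cD$ \emph{feasible} if it is the degree sequence of a simple graph. Our main results are as follows.

\begin{theorem}\label{thm:main}
For all $\epsilon,\delta>0$ there is a $C$ such that, for every feasible $\cD$ with $M\ge C$ and $R\ge\epsilon M$, and any two distinct vertices $u,v$ of $G(\cD)$,
$$\bP\left[\dist(u,v)<\infty\ \text{ and }\ \big|\dist(u,v)-t(d_u)-t(d_v)\big|>\frac{C\ell}{M}\right]\le\delta.$$
\end{theorem}

The \emph{typical distance} of $G(\cD)$ is the distance between two independent uniformly random vertices of a largest component.

\begin{theorem}\label{thm:typical}
For all $\epsilon,\delta>0$ there is a $C$ such that, for every feasible $\cD$ with $M\ge C$ and $R\ge\epsilon M$, the typical distance of $G(\cD)$ is within $C\ell/M$ of $T$ with probability at least $1-\delta$.
\end{theorem}

The ratio $\ell/M$ is bounded unless almost all vertices have degree 2. Outside that case, the typical distance is $T+O_p(1)$, where $O_p(1)$ denotes a term bounded in probability. Since $T$ is explicit, questions about distances become calculations. For example, we can say exactly when distances are sublogarithmic, and we can treat scale-free simple graphs with any maximum degree $\Delta$.

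\begin{theorem}\label{thm:log}
Suppose that $M\to\infty$, $R\ge\epsilon M$ and $M\ge\epsilon\ell$. Then $T=O(\log n)$, and
\begin{enumerate}[(a)]
\item $T=o(\log n)$ if and only if $\frac1\ell\sum_vd_v\min\{d_v,n^\beta\}\to\infty$ for every fixed $\beta>0$;
\item if $\sum_vd_v^2\log d_v=O(\ell)$, then $T=\log n/\log\nu+O(1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:power}
Fix $\tau>1$. Suppose that $\cD$ is feasible, that $\Delta\to\infty$, and that the number of vertices of degree at least $k$ is $\Theta(nk^{1-\tau})$, uniformly for $1\le k\le\Delta$. The typical distance of $G(\cD)$ is
\begin{enumerate}[(a)]
\item $\dfrac{2\log\log\Delta}{|\log(\tau-2)|}+\dfrac{\log n}{\log\nu}+O_p(1)$ if $2<\tau<3$;
\item $(1+o(1))\log n/\log\log n+O_p(1)$ if $\tau=3$ and $\Delta=n^{\Omega(1)}$;
\item $O_p(1)$ if $\tau\le2$ and $\Delta=n^{\Omega(1)}$.
\end{enumerate}
\end{theorem}

\subsection{The Role of Vertices of Degree 2}

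Suppressing the vertices of degree 2 leaves a multigraph with $M/2$ edges, which correspond to paths of mean length about $\ell/M$. This is the natural unit of distance, and it is the reason why the threshold in the definition of $t$ is $\sqrt M$ rather than $\sqrt\ell$.

No smaller error term is possible. In any graph with degree sequence $\cD$, at most $2M+4$ vertices are at any given distance from a given vertex $v$. Indeed, at most $M$ vertices have degree other than 2, each of the $M/2$ paths contributes at most two vertices if it avoids $v$, and the path or cycle through $v$ contributes at most four. If $M\le\ell/2$, then $n\ge\ell/4$. Hence an interval which contains the typical distance with probability at least $1/2$ must contain $\Omega(\ell/M)$ integers.

\subsection{Previous Results}

For the configuration model with independent degrees, the typical distance was determined up to $O_p(1)$ by van der Hofstad, Hooghiemstra and Van Mieghem~\cite{HHM} for $\tau>3$, by van der Hofstad, Hooghiemstra and Znamenski~\cite{HHZ} for $2<\tau<3$, and by van den Esker et al.~\cite{EHHZ} for $\tau\le2$. Van der Hofstad and Komj\'athy~\cite{HK} treated truncated power laws, and found the two terms of Theorem~\ref{thm:power}(a) in that model. These papers also describe the law of the fluctuations, which we do not. The three orders of growth in Theorem~\ref{thm:power} are familiar from graphs with independent edges, see Chung and Lu~\cite{CL} and the book~\cite{Hofstad}. To our knowledge, even the leading term of Theorem~\ref{thm:power}(a) had not been proved for the uniform simple graph.

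The diameter of the configuration model was studied in~\cite{FR,CGH}. For arbitrary degree sequences, the closest results are upper bounds. Addario-Berry and Crudele~\cite{AC} showed that minimum degree 3 forces diameter $O_p(\log n)$. Addario-Berry, Reed and Yap~\cite{ARY} showed that, when there is a giant component, it is unique and all distances are $O((\ell/M)\log M)$. As Theorems~\ref{thm:log} and~\ref{thm:power} show, the typical distance may be much smaller.

Several of our tools have earlier sources. Growing two neighbourhoods until they meet is the method of~\cite{HHM}. Normalizing a branching process by iterates of its generating function goes back to Seneta~\cite{Seneta} and Heyde~\cite{Heyde}. Lemma~\ref{lem:next} and the parameter $J$ below follow Gao and Ohapkin~\cite{GO}. Lemma~\ref{lem:join} develops a switching which is used in~\cite{JPRR} to join a hub to a large component.

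\subsection{Future Directions}

We leave open the law of the $O_p(1)$ term. We also do not determine the diameter, which depends on very unlikely neighbourhoods. For these, the simple graph and the configuration model can behave differently. Finally, it would be interesting to have a version of Theorem~\ref{thm:main} for graphs with random edge lengths.

\section{A Proof Sketch}

\subsection{The Approach}

Write $G=G(\cD)$, let $n_1$ be the number of vertices of degree 1, and let $J$ be the sum of the $\Delta$ largest degrees. Put
$$\alpha=M/\ell,\qquad \eta=J/\ell,\qquad x_0=M^{-1/2},\qquad x_*=\rho/2.$$
We fix $0<\epsilon\le1$. The letters $c,C$ denote positive constants which may change from line to line. Unless a further dependence is indicated, they depend only on $\epsilon$.

If Theorem~\ref{thm:main} fails for some $\epsilon$ and $\delta$, then there is a sequence of counterexamples along which $M$ and the constant of the theorem tend to infinity. We may assume that either $\eta$ is bounded away from $0$, or $\eta\to0$.

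In the first case, Lemma~\ref{lem:dense} shows that $\dist(u,v)$ is $O_p(1)$ whenever it is finite, while Lemma~\ref{lem:g}(c) and~\eqref{eq:shift} give $t(d)\le t(1)=O(1/\alpha)$. This is a contradiction. So Theorem~\ref{thm:main} follows from the next two results, in which $R\ge\epsilon M$, $M\to\infty$, $\eta\to0$ and $u\ne v$.

\begin{theorem}\label{thm:upper}
For every $\delta>0$ there is a $C_\delta$ such that, for large $M$,
$$\bP\big[t(d_u)+t(d_v)+C_\delta/\alpha<\dist(u,v)<\infty\big]\le\delta.$$
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\delta>0$ there is a $C_\delta$ such that, for large $M$,
$$\bP\big[\dist(u,v)<t(d_u)+t(d_v)-C_\delta/\alpha\big]\le\delta.$$
\end{theorem}

In the branching process with generation sizes $Z_k$, the sequence $(1-g^{r-k}(x))^{Z_k}$ is a martingale. We use it as a model for a supermartingale and a submartingale in $G$. This requires no moment assumption, because each factor is bounded.

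Simplicity forces us to perturb $g$ at each of up to $\log M$ scales, and the accumulated loss must be only a constant factor. One source of error has relative size $\eta$, which may tend to $0$ arbitrarily slowly. The key observation is that $g^2(x_0)\ge\eta^2/36$, so this error is incurred on only $O(\log(1/\eta))$ scales.

\subsection{The Exploration Process}

Give each vertex $v$ a set of $d_v$ half-edges. A perfect matching of the half-edges is a \emph{simple pairing} if it creates no loop or multiple edge. A uniformly random simple pairing yields $G$.

In the exploration from $u$, initially only $u$ is \emph{discovered}. A half-edge is \emph{active} if it belongs to a discovered vertex and its partner is not yet exposed. Its \emph{level} is the distance from $u$ to its vertex. In each step we take an active half-edge of lowest level and expose its partner. Either the partner belongs to a new vertex, which becomes discovered, or it is active, and we call the step a \emph{collision}. The active half-edges always occupy at most two consecutive levels.

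After $i$ steps, let $A_i$ be the number of active half-edges, and define the \emph{weight}
$$W_i=\alpha i+\sum_{b\text{ discovered},\ d_b\ne2}d_b.$$
We have
\begin{equation}\label{eq:active}
A_i=2+\sum_{b\text{ discovered}}(d_b-2)-2\cdot\#\{\text{collisions}\}.
\end{equation}
In particular, $A_i\le W_i+2$ and $A_i+n_1\le M+2$.

\section{Switching}

We first estimate the law of one step of the exploration. A half-edge is \emph{free} if it is in no exposed pair. The closed neighbourhood $N[a]$ of any vertex has total degree at most $J+\Delta\le2J$.

\begin{lemma}\label{lem:next}
Suppose that $\eta\le1/16$. Condition on the simple pairing containing a set $\Pi$ of $i\le\ell/8$ pairs, and let $e$ be a free half-edge at a vertex $a$.
\begin{enumerate}[(a)]
\item Each free half-edge is the partner of $e$ with probability at most $1/(\ell-2i-4J)\le2/\ell$.
\item If $b\ne a$ is not touched by $\Pi$, then the partner of $e$ belongs to $b$ with probability at least
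$$(1-8\eta)\,\frac{d_b/\ell}{1+2d_ad_b/\ell}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ell'=\ell-2i$. There are $\ell'$ ordered pairs $(p,q)$ of partners outside $\Pi$.

(a) Suppose that $e$ is paired with a half-edge $f$ at $b$. Choose $(p,q)$ such that the vertex of $p$ is outside $N[a]$ and that of $q$ is outside $N[b]$. There are at least $\ell'-4J$ choices. Replacing $ef,pq$ by $ep,fq$ gives a simple pairing containing $\Pi$, from which the original pairing and $(p,q)$ can be recovered.

(b) Let $\mathcal A$ be the event that $ab$ is an edge, and let $z\le d_a$ be the number of free half-edges at $a$. By symmetry, the required probability is $\bP[\mathcal A]/z$.

Given a pairing outside $\mathcal A$, choose a free half-edge $e_1$ at $a$ and a half-edge $f_1$ at $b$. Let their partners be $e_2$ at $x$ and $f_2$ at $y$. Choose $(p,q)$ such that the vertex $x'$ of $p$ is outside $N[x]\cup\{b\}$ and the vertex $y'$ of $q$ is outside $N[y]\cup\{a\}$. There are at least $zd_b(\ell'-6J)$ choices in all. Replace $e_1e_2,f_1f_2,pq$ by $e_1f_1,e_2p,f_2q$. The edges $ab,xx',yy'$ are distinct, and they are neither loops nor edges of the old graph. So the result is a simple pairing in $\mathcal A$.

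In the new pairing $e_1f_1$ is determined, and there are at most $\ell'^2$ choices for $(e_2,p)$ and $(f_2,q)$. Thus $\bP[\mathcal A]\ge s/(1+s)$, where $s=zd_b(\ell'-6J)/\ell'^2$. As $3\ell/4\le\ell'\le\ell$, the bound follows.
\end{proof}

The next lemma says that two large neighbourhoods are close to each other. It holds for every feasible $\cD$. Let $\cB_k(v)$ be the ball of radius $k$ about $v$. Let $Z_k(v)$ be the number of ordered edges $(a,b)$ with $\dist(v,a)=k$ and $\dist(v,b)\ge k$, and put $Y_j(v)=\sum_{k\le j}Z_k(v)$. Then $Z_0(v)=d_v$, and $Y_j(v)$ is at least the number of edges meeting $\cB_j(v)$.

\begin{lemma}\label{lem:join}
For all vertices $u,v$, all integers $j,k\ge0$ and all $m,m'>0$,
$$\bP\Big[Y_j(u)\ge m,\ \max_{r\le k}Z_r(v)\ge m',\ \dist(u,v)>j+k+3\Big]\le\frac{\ell}{mm'}.$$
\end{lemma}
\begin{proof}
Let $G$ be in this event, and let $r$ be least with $Z_r(v)\ge m'$. Choose $(x,y)$ counted by $Y_j(u)$ and $(a,b)$ counted by $Z_r(v)$. The balls $\cB_{j+1}(u)$ and $\cB_{r+1}(v)$ are disjoint and no edge joins them. So replacing $xy,ab$ by $xa,yb$ gives a simple graph $G'$. There are at least $mm'$ choices. It suffices to show that $G'$ and the ordered edge $(y,b)$ determine $x$ and $a$.

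No edge meeting $\cB_{r-1}(v)$ has changed. Hence $Z_0(v),\dots,Z_r(v)$ are the same in $G$ and $G'$, and $G'$ determines $r$.

Let $i=\dist_G(u,x)\le j$. No shortest path of $G$ from $u$ to $x$, or from $a$ to $v$, uses a deleted edge. So $G'-yb$ contains a path from $u$ to $v$ of length $i+1+r$, and no shorter one passes from $x$ to $a$. Any path from $u$ to $v$ in $G'-yb$ which does not pass from $x$ to $a$ has length at least $\dist_G(u,v)>i+1+r$. Thus, on every shortest path from $u$ to $v$ in $G'-yb$, the vertices at distances $r+1$ and $r$ from $v$ are $x$ and $a$.
\end{proof}

As a first application, we dispose of the sequences for which $\eta$ is not small.

\begin{lemma}\label{lem:dense}
For all $\eta_0,\delta>0$ there is an $r$ such that, if $\eta\ge\eta_0$ and $\ell$ is large, then $\bP[2r+10<\dist(u,v)<\infty]\le\delta$ for all $u,v$.
\end{lemma}
\begin{proof}
Let $o$ be a vertex of degree $\Delta$. Put $K=4/\delta$ and $m=K\ell/\Delta$. Since $\Delta^2\ge J\ge\eta_0\ell$, we have $m=o(\ell)$. Let $H$ be the set of vertices of degree at least $\eta_0\ell/(2\Delta)$. Its total degree is at least $J-\eta_0\ell/2\ge\eta_0\ell/2$.

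Let $\mathcal E$ be the event that some vertex is at distance exactly $r$ from $u$, but $\cB_{r+2}(u)$ has total degree less than $2m$. Given $G\in\mathcal E$, choose $i<r$ and an edge $xy$ with $\dist(u,x)=i$ and $\dist(u,y)=i+1$. Choose also an ordered edge $(w,z)$ with $w\in H\setminus\cB_{r+2}(u)$. There are at least $r\eta_0\ell/4$ choices. Replacing $xy,wz$ by $xw,yz$ gives a simple graph $G'$.

Suppose that $G'$ and $(y,z)$ are given. In $G'-yz$, the vertex $w$ is at distance $i+1$ from $u$, and $x$ is its only neighbour at distance $i$. Every other vertex of $H$ within distance $i+1$ of $u$ lies in the ball $\cB_r(u)$ of $G$, which contains at most $4K/\eta_0$ vertices of $H$. So $w$ is among the first $4K/\eta_0+1$ vertices of $H$ in order of distance from $u$, and it determines $x$. Hence
$$\bP[\mathcal E]\le\frac{4(4K/\eta_0+1)}{r\eta_0},$$
which is at most $\delta/4$ for a suitable $r$.

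If $\cB_{r+2}(u)$ has total degree at least $2m$, then $Y_{r+2}(u)\ge m$. By Lemma~\ref{lem:join} with $k=0$ and $m'=\Delta$, the probability that this happens and $\dist(u,o)>r+5$ is at most $1/K$. So, with probability at least $1-\delta/2$, either $u$ is within distance $r$ of its whole component or $\dist(u,o)\le r+5$. The same holds for $v$, and the lemma follows.
\end{proof}

\section{Iterating the Generating Function}

For $d\ge3$ put $\varphi_d(x)=(1-x)(1-(1-x)^{d-2})$, and define
$$P(x)=\sum_{v:\,d_v\ge3}\frac{d_v}{\ell}\varphi_{d_v}(x),\qquad F(x)=g(x)-x=P(x)-\frac{xn_1}{\ell}.$$
The functions $\varphi_d$, $P$ and $g$ are concave and vanish at $0$. Also $g$ is nondecreasing and $P\le\alpha$. The inequalities $1-dx\le(1-x)^d\le e^{-dx}$ give
\begin{gather}
\tfrac18\min\{1,dx\}\le\varphi_d(x)\le\min\{1,dx\}\qquad(d\ge3,\ 0\le x\le\tfrac12),\label{eq:phi}\\
\frac13\sum_{v:\,d_v\ge2}\frac{d_v}{\ell}\min\{1,d_vx\}\le g(x)\le\sum_{v:\,d_v\ge2}\frac{d_v}{\ell}\min\{1,d_vx\}\qquad(0\le x\le1).\label{eq:gsize}
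\end{gather}

\begin{lemma}\label{lem:g}
We always have $R\ge\rho^2M/3$. If $R\ge\epsilon M$ and $M$ is large, then
\begin{enumerate}[(a)]
\item $\rho\ge c$, and so $x_0\le x_*$;
\item for $0<x\le x_*$, we have $P(x)\ge(1+\rho/2)xn_1/\ell$, $P(x)\ge\alpha x/3$ and $F(x)\ge\rho P(x)/3$;
\item $g^2(x_0)\ge\eta^2/36$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $j=j_\cD$. The sum of $d_i(d_i-2)$ over those $i<j$ with $d_i\ge3$ is at most $n_1$. Hence $M\le R+2n_1$. If $\rho>0$, then the bounds $\varphi_d(\rho)\le(1-\rho)(d-2)\rho$ and $\varphi_d\le1$ give
$$0=\ell F(\rho)/\rho\le R/\rho+(1-\rho)n_1-n_1.$$
So $R\ge\rho^2n_1$, and the first statement follows.

(a) Let $k=\lceil2/\epsilon\rceil$. We claim that
$$\sum_{v:\,d_v\ge3}d_v\min\{d_v-2,k\}\ge n_1+\epsilon M/2.$$
If $d_j\ge k+2$, the sum is at least $kR\ge2M$. Otherwise, as $R$ is large, we have $j<n$. Then $\sum_{i\le j}d_i(d_i-2)>0$, so the vertices up to $j$ contribute more than $n_1$. The others contribute at least $R-d_j\ge\epsilon M/2$. This proves the claim.

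Since $\varphi_d(x)\ge\min\{d-2,k\}\,x\,(1-(k+1)x)$, we obtain $\ell F(x)\ge xM(\epsilon/2-2(k+1)x)$ for $x\le1/(k+1)$. Thus $\rho\ge\epsilon/(4k+4)$.

(b) The first inequality is trivial if $n_1=0$, so suppose that $n_1>0$, and hence $\rho<1$. The function $(1-(1-x)^{d-2})/x$ is nonincreasing, so
$$\frac{P(x)}x\ge\frac{1-x}{1-\rho}\cdot\frac{P(\rho)}\rho\ge\Big(1+\frac\rho2\Big)\frac{n_1}\ell.$$
This also gives the third inequality. As $\varphi_d(x)\ge x/2$, we have $2P(x)\ge x(M-n_1)/\ell$. Adding $P(x)\ge xn_1/\ell$ gives the second.

(c) We have $g(x_0)\ge\Delta/(3\ell)$. This follows from~\eqref{eq:gsize} if $\Delta\ge\sqrt M$, and from $g(x_0)\ge x_0\ge\Delta/M$ otherwise. If $J\le4\Delta$, we are done. If not, the vertices of degree at least $J/(2\Delta)>2$ have total degree at least $J/2$, and~\eqref{eq:gsize} gives
$$g^2(x_0)\ge\frac\eta6\min\Big\{1,\frac{J}{2\Delta}\cdot\frac{\Delta}{3\ell}\Big\}=\frac{\eta^2}{36}.\qedhere$$
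\end{proof}

From now on, assume the hypotheses of (a)--(c). By (b), $g(x)\ge(1+c\alpha)x$ for $x\le x_*$. Hence
\begin{equation}\label{eq:shift}
g^{k+s}(x_0)\ge\min\{x_*,(1+c\alpha)^sg^k(x_0)\}.
\end{equation}
Thus a constant factor in the iteration is worth only $O(1/\alpha)$ steps. The following lemma shows that the perturbations we shall meet cost only a constant factor.

\begin{lemma}\label{lem:stable}
Let $Q\ge1$ and $y_0\ge x_0$. Suppose that, for $0\le k<m$,
$$y_k\le x_*,\qquad y_{k+1}=y_k+\theta_kF(y_k),\qquad 1/Q\le\theta_k\le Q,$$
and that $|\theta_k-1|\le Q(\eta+y_1/y_k)$ for $1\le k<m$. Then $c_Q\le y_m/g^m(y_0)\le C_Q$.
\end{lemma}
\begin{proof}
Put $r_k=y_{k+1}/g(y_k)\in[1/Q,Q]$. By concavity and monotonicity, $g(x)/g(x')$ lies between $1$ and $x/x'$. So, by induction,
$$\prod_{k<m}\min\{1,r_k\}\le\frac{y_m}{g^m(y_0)}\le\prod_{k<m}\max\{1,r_k\}.$$
It suffices to bound $\sum_{2\le k<m}|r_k-1|$, and we may assume that $m\ge3$. With $s_k=1-y_k/y_{k+1}$, we have
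$$|r_k-1|=|\theta_k-1|\,\frac{F(y_k)}{y_k+F(y_k)}\le Q^2\Big(\eta+\frac{y_1}{y_k}\Big)s_k.$$
Now $\sum_{k\ge2}s_ky_1/y_k=y_1\sum_{k\ge2}(1/y_k-1/y_{k+1})\le1$. Also $\sum_{k\ge2}s_k\le\log(y_m/y_2)$, where $y_m\le Q$ and $y_2\ge g^2(x_0)/Q^2\ge\eta^2/(36Q^2)$. Since $\eta\log(1/\eta)\le1$, the sum is bounded in terms of $Q$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:upper}}

Put $N=\min\{\sqrt M,M/\Delta\}$, and note that $N\ge1$. We show that a neighbourhood either dies quickly or reaches size $N$ on time.

\begin{lemma}\label{lem:grow}
For all $\delta>0$ and $K'\ge1$ there is a $C'$ such that, for large $M$ and every vertex $u$, one of the following holds with probability at least $1-\delta$:
\begin{enumerate}[(i)]
\item the component of $u$ lies within distance $C'/\alpha$ of $u$;
\item for $j_u=t(d_u)+\lceil C'/\alpha\rceil$, we have $Y_{j_u}(u)\ge K'N/\alpha$ and $\max_{k\le j_u}Z_k(u)\ge K'N$.
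\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:grow} to $u$ and $v$, with $\delta/4$ in place of $\delta$ and with $K'=\max\{1,4/\delta\}$. If (i) holds for either vertex, then $\dist(u,v)$ is infinite or at most $C'/\alpha$.

If $\Delta<\sqrt M$, apply Lemma~\ref{lem:join} with $m=K'\sqrt M/\alpha$ and $m'=K'\sqrt M$. The probability that (ii) holds for both vertices and $\dist(u,v)>j_u+j_v+3$ is at most $1/K'^2$.

If $\Delta\ge\sqrt M$, then $N/\alpha=\ell/\Delta$. Let $o$ be a vertex of degree $\Delta$. By Lemma~\ref{lem:join} with $k=0$ and $m'=\Delta$, the probability that (ii) holds for $u$ and $\dist(u,o)>j_u+3$ is at most $1/K'$. The same is true for $v$, and the triangle inequality completes the proof.
\end{proof}

It remains to prove Lemma~\ref{lem:grow}.

\subsection{The Details}

Fix $K\ge2$, put $B=KN$, and assume that $M$ is large in terms of $K$. Explore from $u$, and let $\sigma$ be the first $i$ with $W_i\ge B$ or $A_i=0$. For $i<\sigma$ we have $i/\ell\le B/M=o(1)$, so Lemma~\ref{lem:next} applies. Define
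$$\tilde P(x)=\sum_{b:\,d_b\ge3}\frac{(d_b/\ell)\,\varphi_{d_b}(x)}{1+2Bd_b/\ell},\qquad
\Gamma(x)=\tilde P(x)-\frac{xn_1}\ell-C_0\Big(\eta P(x)+\frac B\ell\Big),$$
where $C_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:step}
Let $i<\sigma$ and $0<x\le x_*$. Put $\xi=(1-x)^{d_b-1}$ if step $i+1$ discovers $b$, and $\xi=2$ if it is a collision. Conditional on the first $i$ steps, $\bE[\xi]\le1-x-\Gamma(x)$.
\end{lemma}
\begin{proof}
The quantity $1-x-\xi$ equals $\varphi_{d_b}(x)$, $0$ or $-x$ according as $d_b\ge3$, $d_b=2$ or $d_b=1$. It is at least $-2$ for a collision.

The vertex being explored has degree at most $B$, and the discovered vertices of degree at least 3 have total degree at most $B$. So, by Lemma~\ref{lem:next}(b), vertices of degree at least 3 contribute at least $\tilde P(x)-8\eta P(x)-B/\ell$ to $\bE[1-x-\xi]$.

By Lemma~\ref{lem:next}(a), a collision has probability at most $2(B+2)/\ell$, and a vertex of degree 1 is discovered with probability at most $(1+O(\eta+B/M))n_1/\ell$. Since $xn_1/\ell\le P(x)\le\alpha$, the lemma follows.
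\end{proof}

We now compare the recursion defined by $\Gamma$ with the iteration of $g$.

\begin{lemma}\label{lem:schedule}
We have $\Gamma(x_*)\ge c\alpha$, where $c$ does not depend on $K$. Moreover, there is a $\Lambda=\Lambda(K)\ge1$ such that, if $\Lambda/N\le x_*$, then the sequence
$$y_0=\Lambda/N,\qquad y_{k+1}=\min\{x_*,\,y_k+\Gamma(y_k)\}$$
is nondecreasing and has the following property. For every fixed $A\ge1$ there is an $s\le C_{K,A}/\alpha$ such that $y_{k+s}\ge\min\{x_*,A\,g^k(x_0)\}$ for all $k$.
\end{lemma}
\begin{proof}
Put $E=2B\ell^{-2}\sum_{d_b\ge3}d_b^2$. Then $P-E\le\tilde P\le P$. Since $N\Delta\le M$, we also have $\tilde P\ge P/(1+2K)$. We need two bounds on $E$.

First, the $\Delta$ largest degrees contribute at most $\Delta J$ to $\sum d_b^2$. Every other degree is at most $\min\{\Delta,J/\Delta\}\le\sqrt J$. Therefore
$$E\le2KN\ell^{-2}(\Delta J+M\sqrt J)\le2K\alpha(\eta+\sqrt\eta)=o(\alpha).$$
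Second, $Nd_b/M\le\min\{1,d_b/N\}$. So, by~\eqref{eq:phi}, for $1/N\le x\le x_*$,
\begin{equation}\label{eq:E}
E=2K\alpha\sum_{b:\,d_b\ge3}\frac{d_b}\ell\cdot\frac{Nd_b}M\le16K\alpha P(x).
\end{equation}

The first bound and Lemma~\ref{lem:g}(b) give $\Gamma(x_*)=F(x_*)-o(\alpha)\ge c\alpha$. They also give $\tilde P(x_*)\ge(1+\rho/4)x_*n_1/\ell$. By concavity, $\tilde P(x)\ge(1+\rho/4)xn_1/\ell$ for all $x\le x_*$, and hence
$$\tilde P(x)-xn_1/\ell\ge c\tilde P(x)\ge c_KP(x).$$
For $\Lambda/N\le x\le x_*$ we have $B/\ell\le K\alpha/N\le3KP(x)/\Lambda$. As $\eta\to0$, we can therefore choose $\Lambda$ so that, with a smaller $c_K$,
\begin{equation}\label{eq:Gamma}
c_KP(x)\le\Gamma(x)\le F(x)\qquad(\Lambda/N\le x\le x_*).
\end{equation}
In particular, $y_{k+1}\ge\min\{x_*,(1+c_K\alpha/3)y_k\}$.

Suppose that $y_1<x_*$. Then $y_1\ge\Lambda/N+c_KP(y_0)$, so~\eqref{eq:E} gives $E+B/\ell\le C_K\alpha y_1$. Put $\theta_k=\Gamma(y_k)/F(y_k)$. By~\eqref{eq:Gamma} we have $c_K\le\theta_k\le1$, and by Lemma~\ref{lem:g}(b),
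$$1-\theta_k\le\frac{E+C_0(\eta P(y_k)+B/\ell)}{F(y_k)}\le C_K\Big(\eta+\frac{y_1}{y_k}\Big).$$
So Lemma~\ref{lem:stable} applies until the sequence reaches $x_*$. As $y_0\ge x_0$, it gives $y_k\ge\min\{x_*,c'_Kg^k(x_0)\}$ for all $k$ and some $c'_K>0$. This is trivial if $y_1=x_*$. A further $O(1/\alpha)$ steps gain the factor $A/c'_K$.
\end{proof}

Next we show that an exploration of large weight has many active half-edges. Let $S_i$ be the number of steps, among the first $i$, which are collisions or discover a vertex of degree 1. By Lemma~\ref{lem:next}(a), each of the first $\ell/8$ steps has conditional probability at most $2(n_1+A_i)/\ell\le3\alpha$ of being such a step. So $\exp(S_i-6\alpha i)$ is a supermartingale in this range. Hence, for every stopping time $i_0$ and every $a>0$, with probability at least $1-e^{-a}$,
\begin{equation}\label{eq:loss}
S_i-S_{i_0}\le6\alpha(i-i_0)+a\qquad\text{for all }i_0\le i\le\ell/8.
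\end{equation}

\begin{lemma}\label{lem:queue}
There is a $C_1\ge1$, not depending on $K$, such that for every $a\ge1$, with probability at least $1-2e^{-a}$, we have $W_i\le C_1(A_i+a)$ for all $i\le\sigma$.
\end{lemma}
\begin{proof}
A step multiplies $(1-x_*)^{A_i}$ by at most $\xi/(1-x_*)$, where $\xi$ is as in Lemma~\ref{lem:step} with $x=x_*$. Since $\Gamma(x_*)\ge c\alpha$, the process $(1-x_*)^{A_i}e^{c\alpha i}$ stopped at $\sigma$ is a supermartingale. So, with probability at least $1-e^{-a}$, we have $c\alpha i\le A_i+a$ for all $i\le\sigma$.

By~\eqref{eq:active}, the sum of $d_b-2$ over the discovered vertices of degree at least 3 is at most $A_i+2S_i$. Therefore $W_i\le\alpha i+3A_i+7S_i+1$. Now apply~\eqref{eq:loss} with $i_0=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Choose $a\ge1$ with $3e^{-a}\le\delta/2$, and take $K=2C_1\max\{8a,96K'\}$. Implicit constants in this proof may depend on $\delta$ and $K'$. We discard the event on which Lemma~\ref{lem:queue} fails, and the event on which~\eqref{eq:loss} fails for $i_0=\sigma$. Together they have probability at most $\delta/2$.

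\medskip\noindent\textbf{Step 1: reaching weight $B$.} We show that, outside a further event of probability $\delta/2$, either (i) holds, or $W_\sigma\ge B$ and the levels reached by time $\sigma$ are at most $t(d_u)+O(1/\alpha)$.

If $\Lambda/N>x_*$, then $B=O(1)$. So $\sigma\le B/\alpha+1=O(1/\alpha)$, and we are done. Otherwise let $(y_k)$ be as in Lemma~\ref{lem:schedule}, and put $A=(4K\Lambda+\log(2/\delta))/x_*$.

If $d_u\ge A$, let $i_0=0$. If not, let $i_0$ be the first $i$ with $W_i\ge C_1(A+a)$ or $i=\sigma$. Then $i_0=O(1/\alpha)$, so we are done if $i_0=\sigma$. In the remaining case, Lemma~\ref{lem:queue} gives $A_{i_0}\ge\max\{A,d_u\}$. By Lemma~\ref{lem:schedule} there is an $h=t(d_u)+O(1/\alpha)$ with $y_h\ge\min\{x_*,Ax_*/d_u\}$. Hence
$$A_{i_0}y_h\ge Ax_*.$$

Condition on the first $i_0$ steps. Let $k_0=O(1/\alpha)$ be the lowest active level, and put $r=k_0+1+h$. Continue until time $\sigma$, or until no active half-edge has level less than $r$. Consider
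$$V_i=\prod_{e\text{ active}}\big(1-y_{r-\operatorname{level}(e)}\big).$$
A step at level $k<r$ multiplies $V_i$ by at most $\xi/(1-y_{r-k})$, where $\xi$ is as in Lemma~\ref{lem:step} with $x=y_{r-k-1}$. Here we use that every factor is at least $1/2$. As $y_{r-k}\le x+\Gamma(x)$, the process $V_i$ is a supermartingale. Its initial value is at most $\exp(-A_{i_0}y_h)\le e^{-Ax_*}$.

If we stop with weight less than $B$, then there are at most $B+2\le2B$ active half-edges, all at level $r$. The final value is then at least $(1-y_0)^{2B}\ge e^{-4K\Lambda}$. This has probability at most $e^{4K\Lambda-Ax_*}=\delta/2$, as required.

\medskip\noindent\textbf{Step 2: deducing (ii).} Suppose that $W_\sigma\ge B$, and put $B'=B/(2C_1)\ge\max\{8a,96K'N\}$. By Lemma~\ref{lem:queue}, $A_\sigma\ge B'$. Let $k$ be the lowest active level at time $\sigma$, and let $q$ and $q'$ count the active half-edges at levels $k$ and $k+1$.

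We have $Z_k(u)\ge q$. An active half-edge at level $k+1$ is counted by $Z_{k+1}(u)$ unless its partner is one of the $q$ active half-edges at level $k$. So $Z_{k+1}(u)\ge q'-q$. Hence one of $Z_k(u)$ and $Z_{k+1}(u)$ is at least $B'/3\ge K'N$.

Now run $s=\lfloor B'/(48\alpha)\rfloor\ge K'N/\alpha$ further steps, noting that $\sigma+s=o(\ell)$. By~\eqref{eq:loss}, the number of active half-edges falls by at most $12\alpha s+2a\le B'/2$. So it stays at least $B'/2$. When a level begins, all active half-edges lie on it, and each step uses at most two of them. Thus each complete level takes at least $B'/4$ steps, and these $s$ steps take place at levels at most $k+1+1/\alpha$. They expose $s$ distinct edges, which gives the bound on $Y_{j_u}(u)$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:lower}}

Fix $0<\kappa<1$. The \emph{exploration to radius $j$} stops when no active half-edge has level less than $j$, or when its weight reaches $\kappa\sqrt M$. In the latter case we say that it \emph{overflows}.

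We shall run two explorations, one after the other. So we allow a set $\Pi$ of pairs to have been exposed already. We assume that $|\Pi|\le\sqrt M/\alpha$, and that $\Pi$ touches at most $\sqrt M$ vertices of degree 1 and does not touch the starting vertex. A step which leads to a vertex touched by $\Pi$ is treated as a collision, and discovers nothing.

\begin{lemma}\label{lem:small}
There is an $L=L(\kappa,\epsilon)$ such that the following holds for large $M$. If $w$ is a vertex with $j=t(d_w)-\lceil L/\alpha\rceil\ge0$, then $d_w\le\kappa^2\sqrt M$, and the exploration from $w$ to radius $j$ overflows with probability at most $4\kappa$, conditional on $\Pi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $j=\max\{0,t(d_u)-\lceil L/\alpha\rceil\}$ and $k=\max\{0,t(d_v)-\lceil L/\alpha\rceil\}$. It suffices to show that
$$\bP[\dist(u,v)\le j+k]\le12\kappa+o(1).$$
This is trivial if $j=k=0$, so assume that $j>0$. Then $d_u\le\kappa^2\sqrt M$.

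If $d_v\ge\kappa\sqrt M$, then $k=0$ by Lemma~\ref{lem:small}. If also $\dist(u,v)\le j$, the exploration from $u$ to radius $j$ overflows. This has probability at most $4\kappa$.

Otherwise, first explore from $v$ to radius $k$. This overflows with probability at most $4\kappa$. It takes at most $\kappa\sqrt M/\alpha+1$ steps, so by Lemma~\ref{lem:next}(a) it discovers $u$ with probability at most $2\kappa^2+o(1)$. If neither happens, it has discovered $\cB_k(v)$ and leaves at most $\kappa\sqrt M+2$ free half-edges there.

Now explore from $u$ to radius $j$, with $\Pi$ the set of pairs exposed so far. This overflows with probability at most $4\kappa$. It reaches one of those free half-edges with probability at most
$$\Big(\frac{\kappa\sqrt M}{\alpha}+1\Big)\frac{2(\kappa\sqrt M+2)}{\ell}=2\kappa^2+o(1).$$
If none of these events occurs, then $\cB_j(u)$ and $\cB_k(v)$ are disjoint, and so $\dist(u,v)>j+k$.
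\end{proof}

\subsection{The Details}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Consider one step, and let $x_0\le x\le x_*$. Put
$$\zeta=e^{-x_0(W_{i+1}-W_i)}(1-x)^{d_b-1}$$
if the step discovers $b$, and $\zeta=e^{-\alpha x_0}$ for a collision. By~\eqref{eq:phi}, we have $dx(1-x)^{d-1}\le\min\{1,dx\}\le8\varphi_d(x)$ for $d\ge3$. It follows that
$$1-\zeta\le x+\alpha x_0+\begin{cases}(1+8x_0/x)\,\varphi_{d_b}(x)&\text{if }d_b\ge3,\\ -(x-x_0)&\text{if }d_b=1,\\ 0&\text{otherwise.}\end{cases}$$

The number of exposed pairs is $O(x_0\ell)$. So, by Lemma~\ref{lem:next}(a), each vertex $b$ is discovered with probability at most $(1+O(\eta+x_0))d_b/\ell$. At least $n_1-2\sqrt M$ vertices of degree 1 are still available. Since $\Delta\le\eta\ell$ and $\sqrt M/\ell=\alpha x_0$, Lemma~\ref{lem:next}(b) shows that one of them is discovered with probability at least $(1-10\eta)n_1/\ell-2\alpha x_0$. By Lemma~\ref{lem:g}(b), each of $P(x)$, $xn_1/\ell$ and $\alpha x$ is at most $CF(x)$. Hence there is a $C_2=C_2(\epsilon)$ such that, conditional on the past,
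\begin{equation}\label{eq:sub}
\bE[1-\zeta]\le x+\big(1+C_2(\eta+x_0/x)\big)F(x).
\end{equation}

Let $y_0=x_0$. As long as $y_k\le x_*$, let $y_{k+1}$ be the right-hand side of~\eqref{eq:sub} at $x=y_k$. Lemma~\ref{lem:stable} gives $y_m\le Cg^m(x_0)$ whenever $y_m$ is defined.

By the definition of $t$, we have $g^{t(d_w)-1}(x_0)<x_*/d_w$. So~\eqref{eq:shift} gives $g^j(x_0)\le Ce^{-cL}x_*/d_w$. For large $L$, induction on $m$ now shows that $y_m$ is defined and $y_m\le\kappa^2x_*/d_w$ for all $m\le j$. The case $m=0$ gives $d_w\le\kappa^2\sqrt M$.

Consider
$$U_i=e^{-x_0W_i}\prod_{e\text{ active}}\big(1-y_{j-\operatorname{level}(e)}\big).$$
A step at level $k<j$ multiplies $U_i$ by at least $\zeta/(1-y_{j-k})$, where $x=y_{j-k-1}$. So $U_i$ is a submartingale by~\eqref{eq:sub}. It is at most $1$, and $U_0\ge1-d_wx_0-d_wy_j\ge1-2\kappa^2$. If the exploration overflows, the final value is at most $e^{-\kappa}\le1-\kappa/2$. By optional stopping, this has probability at most $4\kappa$.
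\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $\gamma=\gamma(\epsilon)$ be as in the result of~\cite{JPRR} quoted in the introduction, and put $\delta'=\delta\gamma^2/6$. Let $D$ be the largest integer such that at least $\delta'n$ vertices have degree at least $D$. These vertices have total degree at least $\delta'\ell$.

If $D\ge2$, then~\eqref{eq:gsize} gives $g^{t(D)+1}(x_0)\ge\delta'x_*/3$. So $t(1)\le t(D)+O(1/\alpha)$ by~\eqref{eq:shift}, and this is trivial if $D=1$. Since $t$ is nonincreasing, all but at most $\delta'n$ vertices $w$ satisfy $t(d_w)=t(1)+O(1/\alpha)$.

Apply Theorem~\ref{thm:main} with $\delta'$. For a suitable constant $C_\delta$, the expected number of ordered pairs whose distance is finite and differs from $T$ by more than $C_\delta/\alpha$ is at most $3\delta'n^2+n$. With probability $1-o(1)$, a largest component contains at least $\gamma^2n^2$ ordered pairs. The theorem follows.
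\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We have $\epsilon n\le M\le n^2$, so~\eqref{eq:shift} gives $T=O(\log n)$.

(a) The ratio $g(x)/x$ is nonincreasing. Let $r_\beta$ be its value at $n^{-\beta}$. By~\eqref{eq:gsize}, $r_\beta\to\infty$ if and only if the sum in the statement tends to infinity.

If $r_\beta\to\infty$, the iterates reach $n^{-\beta}$ in $o(\log n)$ steps, and reach $x_*$ in at most $C\beta\log n+1$ more. If this holds for all $\beta$, then $T=o(\log n)$.

Conversely, suppose that $r_\beta$ is bounded along a subsequence. We may take $\beta<1/4$, so that $x_0<n^{-\beta}$. The first iterate above $n^{-\beta}$ is at most $r_\beta n^{-\beta}$, and each later step gains a factor of at most $r_\beta$. So $T=\Omega(\log n)$ along the subsequence.

(b) Here $\sum d_v^2=O(\ell)$, so $\ell=\Theta(n)$ and $1+c\le\nu=O(1)$. Put $x_k=g^k(x_0)$. For $k<t(1)$, the ratio $g(x_k)/(\nu x_k)$ lies in $[1/\nu,1]$, and
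$$1-\frac{g(x_k)}{\nu x_k}\le\sum_v\frac{d_v^2}\ell\min\{1,d_vx_k\}.$$
The $x_k$ grow geometrically, so $\sum_{k<t(1)}\min\{1,d_vx_k\}=O(1+\log d_v)$. Hence the product of these ratios is bounded away from $0$, and $x_k=\Theta(\nu^kx_0)$ for $k\le t(1)$. Thus $t(1)=\log n/(2\log\nu)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
A constant proportion of the vertices have degree at least 3, so $M=\Theta(\ell)$. Summation by parts in~\eqref{eq:gsize} gives
\begin{equation}\label{eq:power}
\frac{g(x)}x=\Theta\left(\frac{\sum_{k\le\Delta}k^{1-\tau}\min\{k,1/x\}}{\sum_{k\le\Delta}k^{1-\tau}}\right).
\end{equation}
For $\tau\le3$ this exceeds $1$ at some small constant $x$, once $\Delta$ is large. So $\rho$ is bounded away from $0$, and $R=\Omega(M)$ by Lemma~\ref{lem:g}. By Theorem~\ref{thm:typical}, it remains to estimate $T$.

(a) We have $\ell=\Theta(n)$ and $\nu=\Theta(\Delta^{3-\tau})$. For $x\le1/(2\Delta)$ we have $\nu x(1-\Delta x)\le g(x)\le\nu x$. So the iterates are $\Theta(\nu^kx_0)$ until they exceed $1/(2\Delta)$, which takes $\log n/(2\log\nu)+O(1)$ steps. This count is also correct if $x_0>1/(2\Delta)$, since then $\log n/\log\nu=O(1)$.

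In either case, the first iterate $x$ above $1/(2\Delta)$ satisfies $\log(1/x)=\Theta(\log\Delta)$. From then on,~\eqref{eq:power} gives $g(x)=\Theta(x^{\tau-2})$. So each step multiplies $\log(1/x)$ by $\tau-2$ and adds $O(1)$. Reaching $x_*$ therefore takes $\log\log\Delta/|\log(\tau-2)|+O(1)$ further steps.

(b) We have $\ell=\Theta(n)$ and $g(x)/x=\Theta(1+\log\min\{1/x,\Delta\})$. This is always $O(\log n)$, and it is $(\log n)^{1-o(1)}$ as long as $\log(1/x)\ge\log n/(\log\log n)^2$. By~\eqref{eq:shift}, the remaining steps number $o(\log n/\log\log n)$. So $t(1)=(1/2+o(1))\log n/\log\log n$.

(c) The terms with $k\ge\sqrt\Delta$ form a constant proportion of the denominator in~\eqref{eq:power}. So $g(x)=\Omega(\min\{1,x\sqrt\Delta\})$. As $x_0\ge1/n$ and $\Delta=n^{\Omega(1)}$, we get $T=O(1)$.
\end{proof}

\end{document}
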